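\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{emp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The open loop equation and the exact form of the\\ free energies of the Burgers--KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
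\maketitle

\begin{abstract}
Yang and Zhou derived a loop equation for the Burgers--KdV hierarchy and bounded the poles of its solution. We extend the equation to open extensions of arbitrary semisimple Frobenius manifolds, and solve it in each genus by a finite sum over graphs. For the Burgers--KdV hierarchy we determine the exact denominators of the open free energies. We also prove the conjectures of Yang and Zhou on these free energies and on relations among open intersection numbers, with optimal bounds.
\end{abstract}

\section{Introduction}

The Burgers--KdV hierarchy of Buryak~\cite{Bu} consists of commuting flows $\p/\p t_n$, $\p/\p s_n$, $n\ge0$, for two functions $w,\rho$ of $x=t_0$. Among them are
\[
\frac{\p w}{\p t_1}=ww_x+\frac{\e^2}{12}w_{xxx},\qquad
\frac{\p\rho}{\p s_0}=\p_x\Big(w+\frac{\rho^2}2+\frac{\e}{2}\rho_x\Big).
\]
Its topological tau-function has the genus expansion
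\[
\log\tau_{\rm top}=\sum_{g\ge0}\e^{2g-2}\F^c_g({\bf t})+\sum_{p\ge0}\e^{p-1}\F^o_p({\bf t},{\bf s}).
\]
The series $\F_g^c$ generate the intersection numbers $\la\tau_{k_1}\cdots\tau_{k_m}\ra^c_g$ of psi-classes \cite{K,W}, and the series $\F^o_p$ generate the open intersection numbers \cite{Bu,BT,PST}.

Put $v=\p_x^2\F_0^c$, $r=\p_x\F^o_0$, $u=v+r^2/2$, and write $v_k,r_k,u_k$ for their $k$th derivatives with respect to $\p=\p_x$. For $g\geq1$, the series $\F^c_g$ is a function $F^c_g(v_1,\dots,v_{3g-2})$ of these jet variables \cite{DY,DZ,EYY}. Yang and Zhou \cite[Theorem~1.1]{YZ} proved that $\F^o_p$ is likewise given by a function $F^o_p$, where $F_1^o=\frac12\log u_1$ and
\beq\label{YZbound}
F^o_p\in v_1^{-(5p-2)}u_1^{-(5p-2)}\,\mathbb C[r,v_1,r_1,\dots,v_{2p-1},r_{2p-1}],\qquad p\ge2.
\eeq
They also showed that $F^o_p$, $p\geq2$, is homogeneous of degree $p-1$ for $\deg v_k=\deg r_k=k$. In Section~\ref{sec3} we obtain the optimal form of \eqref{YZbound}.

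\begin{thm}\label{thmA}
Let $p\ge2$. Put $a_p=2p-3$ for even $p$ and $a_p=2p-4$ for odd $p$. Then
\beq\label{sharp}
F^o_p=\frac{N_p}{v_1^{a_p}\,u_1^{3p-3}},\qquad N_p\in\mathbb Q[r,v_1,r_1,\dots,v_{2p-1},r_{2p-1}].
\eeq
The polynomial $N_p$ is divisible neither by $v_1$ nor by $u_1=v_1+rr_1$. It depends on $r_{2p-1}$, and its degree in $r$ is exactly $3p-3$.
\end{thm}

Combined with the homogeneity conditions of \cite{YZ}, the exponent of $u_1$ and the degree in $r$ give the expansion conjectured at the end of \cite[Section~2]{YZ}. (The powers of $r$ in that expansion should start from $r^0$, as $F_2^o$ shows.)

The proof rests on an explicit solution of the loop equation of \cite{YZ}. We give it for an arbitrary semisimple Frobenius manifold, the generality proposed in \cite[Section~5]{YZ}.

Let $M$ be an $N$-dimensional semisimple Frobenius manifold \cite{Du} with flat coordinates $v=(v^1,\dots,v^N)$, metric $\la\,,\ra$, flat unit $e$, Euler field $E$ and charge $d_M$. Below, $X,Y$ are tangent vectors, taken to be flat when they are differentiated. Put
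\[
\U=E\,\cdot\,,\qquad \mu=\frac{2-d_M}2-\nabla E,\qquad R=(\lambda-\U)^{-1},\qquad
T=\frac1{16}\tr R^2-\frac14\tr(\mu R\mu R).
\]
The gradients of the periods of $M$ are the solutions $P(\lambda;v)$ of the system
\beq\label{period}
\p_XP=-X\cdot\p_\lambda P,\qquad(\lambda-\U)\p_\lambda P=-\big(\mu+\tfrac12\big)P.
\eeq
On its $N$-dimensional space of solutions the form $\la(\lambda-\U)P,\widetilde P\ra$ is constant and nondegenerate. We fix an orthonormal basis $P_1,\dots,P_N$ and put $\sigma_i=\la e,P_i\ra$.

By an \emph{open extension} of $M$ we mean a function $F^o(v,r)$ such that $u:=\p_rF^o$ and $\kappa:=\p_ru$ satisfy $\kappa\neq0$ and
\beq\label{owdvv}
\p_{X\cdot Y}u+\kappa\,\p_X\p_YF^o=\p_Xu\,\p_Yu,\qquad \p_eu=1,\qquad
Eu+\Big(\frac{1-d_M}2r+{\rm const}\Big)\kappa=u.
\eeq
Every homogeneous solution of the open WDVV equations \cite{BB,HS} with $\p_r^2F^o\not\equiv0$ has these properties near a generic point, after a multiple of $r$ is added to it. Define $z(\xi;v)$ by $u(v,z)=\xi$, and put
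\[
Q=\nabla z,\qquad h=\frac12\la(\xi-\U)Q,Q\ra,\qquad
\omega_i=\frac{\la(\xi-\U)Q,P_i\ra}{\xi-\lambda},\qquad
\pi_i=\omega_i|_{\xi=u},\qquad B=\frac1{\lambda-u}.
\]
By Lemma~\ref{lemQ} below, $h$ is a constant.

A \emph{jet function} is a holomorphic function of finitely many of the variables $v_k=\p^kv$, $r_k=\p^kr$ near a generic point. Define derivations of jet functions by
\begin{gather*}
\J_i(v_k,r_k)=\p^{k+1}(P_i,\pi_i),\qquad \K(v_k,r_k)=(0,\p^{k+1}B^2),\\
\D(v_k,r_k)=\sum_{i=1}^N\sum_{j=0}^k\binom{k+1}{j+1}\p^j(\sigma_i)\,\p^{k-j}(P_i,\pi_i).
\end{gather*}
In this notation the loop equation of Dubrovin and Zhang reads
\beq\label{closedloop}
\D\,e^{\Delta F^c}=\Big(\frac{\e^2}2\sum_i\J_i^2+T\Big)e^{\Delta F^c}.
\eeq
It has a solution $\Delta F^c=\sum_{g\ge1}\e^{2g-2}F^c_g(v,\dots,v_{3g-2})$, and a function of the $v_k$ that is annihilated by $\D$ for all $\lambda$ is constant \cite{DZ} (see also \cite{LWZ}). We define the \emph{open loop equation} to be the following identity in $\lambda$:
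\beq\label{loop}
\D\,e^{\Delta F}=\Big(\frac12\sum_i(\e\J_i+\pi_i)^2+T+(1-h)(\e\K+B^2)\Big)e^{\Delta F}.
\eeq

To write its solution, define $\Omega(\xi;v)$, up to a constant, and a derivation $\V$ of functions of $\xi$ and the $v_k$ by
\beq\label{Omega}
\p_X\Omega=\la Q\cdot Q,X\ra,\qquad\p_\xi\Omega=-\la Q,Q\ra,\qquad \V v_k=\p^k(v_1\cdot Q),\qquad\V\xi=0.
\eeq
Here $\p\xi=0$. Set
\begin{gather}
H_q=\frac{\V^{q-1}\Omega}{(q+1)!}+\sum_{g=1}^{\lfloor q/2\rfloor}\frac{\V^{q+1-2g}F^c_g}{(q+1-2g)!},\qquad q\ge1,\label{Hq}\\
\Phi_2=-\frac1{\kappa u_1},\qquad\Phi_{k+1}=\frac{\p\Phi_k-\p_\xi^kz|_{\xi=u}}{u_1},\qquad k\ge2.\label{Phik}
\end{gather}
Consider connected graphs $\Gamma$, with loops and multiple edges allowed, whose vertices are white or black. A white vertex has valence $k\ge3$. A black vertex has any valence $l\ge0$ and carries a label $q\ge1$. Let $\mathcal G_p$ be the finite set of such graphs for which the first Betti number and the labels add up to $p$. We write $|\Gamma|$ for the number of edges, and we mark sums and products over white and black vertices by $\circ$ and $\bullet$.

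\begin{thm}\label{thmB}
For every open extension of a semisimple Frobenius manifold, equation \eqref{loop} has a solution in power series in $\e$ whose coefficients are jet functions. The solution is unique up to additive constants. It equals $\Delta F=\Delta F^c+\sum_{p\ge1}\e^{p-1}F^o_p$, where $F^o_1=\frac12\log(\kappa u_1)+\frac12\Omega(u;v)$ and
\beq\label{graphs}
F^o_p=\sum_{\Gamma\in\mathcal G_p}\frac{(\kappa u_1)^{|\Gamma|}}{|{\rm Aut}\,\Gamma|}\prod_\circ\Phi_k\prod_\bullet\p_\xi^lH_q\big|_{\xi=u},\qquad p\ge2.
\eeq
For $p\ge2$, the function $F^o_p$ has jet order exactly $2p-1$. In the coordinates $v_k,u_k$ it has a pole of order exactly $3p-3$ at $u_1=0$, with leading term $\gamma_p\kappa^{p-1}u_2^{2p-2}u_1^{3-3p}$, where
\beq\label{gamma}
\sum_{p\ge2}\gamma_p\zeta^{p-1}=\log\Big(1-\sum_{k\ge1}\frac{(6k-3)!!}{9^k(2k)!}\zeta^k\Big)=-\frac\zeta6-\frac{\zeta^2}2-\cdots.
\eeq
\end{thm}

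\begin{emp}\label{empKdV}
The Burgers--KdV case is $N=1$, $F^o=vr+r^3/6$. With $A=(\lambda-v)^{-1}$ we have
\[
z=\sqrt{2(\xi-v)},\quad \kappa=r,\quad h=\tfrac14,\quad P_1=A^{1/2},\quad\pi_1=\tfrac12rA^{1/2}B,\quad T=\tfrac1{16}A^2,\quad\Omega=-\log z.
\]
Equation \eqref{loop} is then the loop equation derived in \cite[Section~3]{YZ}.\footnote{In the statement of \cite[Theorem~1.2]{YZ} the term $\e rA^{1/2}B\,\p^{k+1}(A^{1/2})$ lacks a factor $\frac12$. The factor is present in the derivation and in the recursion given there.} We have $H_1=-\frac12\log z$ and $H_2=-\frac{5v_1}{24z^3}-\frac{v_2}{24v_1z}$. With primes denoting $\p_\xi$ at $\xi=u$, formula \eqref{graphs} gives
\[
F^o_2=H_2+\frac{ru_1}2\big(H_1''+H_1'^2\big)+(ru_1)^2\Big(\frac{\Phi_4}8+\frac{\Phi_3H_1'}2\Big)+\frac5{24}(ru_1)^3\Phi_3^2 .
\]
\end{emp}

We now turn to open intersection numbers. Following \cite{YZ}, put
\[
\Lambda_{k_1,\dots,k_m;\ell_1,\dots,\ell_n}=\prod_{i=1}^m\bigg(\frac{\p}{\p t_{k_i}}-\sum_{j=0}^{k_i-1}\frac{(-1)^j}{2^j(2j+1)j!}\frac{\p}{\p s_{k_i-j-1}}\bigg)\prod_{i=1}^n\bigg(\sum_{j=0}^{\ell_i}\frac{(-1)^j}{2^jj!}\frac{\p}{\p s_{\ell_i-j}}\bigg).
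\]

\begin{cor}\label{corC}
Let $p\ge2$, $m,n,d\ge0$ and $k_i,\ell_j\ge2$. The identity
\beq\label{relation}
\sum_{q=0}^{\min(d,3p-3)}\frac{(-1)^q}{(d-q)!\,q!\,(3p-3-q)!}\,\Lambda_{k_1,\dots,k_m;1^{d-q},\ell_1,\dots,\ell_n}(\F^o_p)\Big|_{s_0=1,\ t_{\ge0}=s_{\ge1}=0}=0
\eeq
holds whenever at least one of the following conditions is satisfied:
\[
{\rm(a)}\ m+n+d>\Big\lfloor\frac{9p}2\Big\rfloor-5,\qquad
{\rm(b)}\ n+d>3p-3,\qquad
{\rm(c)}\ \sum_i(k_i-1)+\sum_j(\ell_j-1)>2p-2.
\]
For no $p\geq 2$ can any of the three bounds be lowered.
\end{cor}

Yang and Zhou conjectured \eqref{relation} for $m+n+d>6p-6$. They proved a weaker identity, with $7p-4$ in place of $3p-3$, for $m+n+d>13p-7$.

Our solution builds on several earlier ideas. The relation between the open partition function and the KdV wave function is due to Buryak \cite{Bu}, and its Fourier transform version appears in \cite{BT,DW}. Okuyama and Sakai \cite{OS} expanded this transform at its saddle point for $s_{\ge1}=0$. They deduced that $F_p^o$ is a polynomial in certain genus zero quantities. For general $M$ we replace the wave function by a vertex operator attached to a period (cf.~\cite{G}), and we integrate by parts as for screening operators in conformal field theory. For the link between open WDVV equations and superpotentials see \cite{A,Al}. Higher genus open potentials were constructed by other methods in \cite{ABB,BL}, and open Virasoro constraints were proposed in \cite{BB}.

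\medskip

\noindent{\bf Organization of the paper.} Section~\ref{sec2} contains the proof of Theorem~\ref{thmB}, and Section~\ref{sec3} that of Theorem~\ref{thmA}. Section~\ref{sec4} treats the Itzykson--Zuber variables and Corollary~\ref{corC}.

\section{Loop equation}\label{sec2}

This section is devoted to Theorem~\ref{thmB}. A prime means $\p_\lambda$ on $P_i$ and $\p_\xi$ on all other functions. Let $C$ be the operator of multiplication by $X$. We use the standard facts \cite{Du} that $\mu$ is skew-symmetric, that $\p_X\U=C+[C,\mu]$, and that the covariant derivative of $\la X\cdot Y,Z\ra$ is a symmetric tensor. The orthonormality of the $P_i$ means that
\beq\label{complete}
\sum_i\la P_i,X\ra P_i=RX .
\eeq
In particular $\D v=Re$. The derivations $\J_i,\K,\V$ commute with $\p$, whereas Pascal's rule gives
\beq\label{Dp}
[\D,\p]=\sum_i\sigma_i\J_i .
\eeq

\begin{lem}\label{lemQ}
The vector $Q$ solves \eqref{period} with $\xi$ in place of $\lambda$, and $z'=-\la e,Q\ra$. There is a vector $\Sigma(\xi;v)$ with $\p_X\Sigma=X\cdot Q$ and $\Sigma'=-Q$. The equations \eqref{Omega} for $\Omega$ are compatible.
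\end{lem}
\begin{proof}
We have $z'=1/\kappa$ and $\p_Xz=-\p_Xu/\kappa$, so $z'=-\p_ez$. The function $S=F^o(v,z)-\xi z$ satisfies $S'=-z$, and by \eqref{owdvv}
\[
\p_X\p_YS=\p_X\p_YF^o-\frac{\p_Xu\,\p_Yu}\kappa=\p_{X\cdot Y}z .
\]
So we may take $\Sigma=\nabla S$. Differentiating $\p_X\Sigma=X\cdot Q$ in $\xi$ gives the first equation of \eqref{period}. The last condition in \eqref{owdvv} reads $Ez+\xi z'=\frac{1-d_M}2z+{\rm const}$. Its gradient is the second equation of \eqref{period}, because $\nabla(Ez)=-\U Q'+(\frac{2-d_M}2+\mu)Q$. Finally, $\p_XQ=-X\cdot Q'$ shows that $\p_Y\la Q\cdot Q,X\ra$ is symmetric in $X,Y$ and that $\p_\xi\la Q\cdot Q,X\ra=-\p_X\la Q,Q\ra$.
\end{proof}

\begin{lem}\label{lemid}
The following identities hold:
\begin{gather}
\p_X\omega_i=\la Q,\p_XP_i\ra,\qquad \p_XT=\frac12\sum_i\la X\cdot P_i',P_i'\ra,\label{id1}\\
\sum_i\omega_iP_i=RQ-\frac Q{\lambda-\xi},\qquad
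\sum_i\omega_i^2=\la RQ,Q\ra-\frac{\la Q,Q\ra}{\lambda-\xi}+\frac{2h}{(\lambda-\xi)^2}.\label{id2}
\end{gather}
\end{lem}
\begin{proof}
Put $\widetilde Q=(\xi-\U)Q$. By \eqref{period} we have $\p_X\widetilde Q=(\mu-\frac12)CQ$. Hence
\[
\p_X\la\widetilde Q,P_i\ra=-\la CQ,(\mu+\tfrac12)P_i\ra-\la CQ,(\xi-\U)P_i'\ra=(\lambda-\xi)\la CQ,P_i'\ra,
\]
which is the first identity in \eqref{id1}.

Next, $\p_XR=CR^2+R[C,\mu]R$. As $C$ commutes with $R$, the commutator drops out of the traces in $\p_XT$, and
\[
\p_XT=\tfrac18\tr(CR^3)-\tfrac12\tr(\mu CR^2\mu R)=\tfrac12\tr\big((\tfrac12-\mu)CR^2(\tfrac12+\mu)R\big).
\]
By $P_i'=-R(\frac12+\mu)P_i$ and \eqref{complete}, this is the second identity in \eqref{id1}.

By \eqref{complete} again, $\sum\omega_iP_i=R\widetilde Q/(\xi-\lambda)$ and $\sum\omega_i^2=\la\widetilde Q,R\widetilde Q\ra/(\xi-\lambda)^2$. Substituting $R\widetilde Q=Q+(\xi-\lambda)RQ$ gives \eqref{id2}.
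\end{proof}

On functions of $\xi$ and the $v_k$ we put $\widehat\D=\D+(\lambda-\xi)^{-1}\p_\xi$.

\begin{lem}\label{lemcomm}
On these functions we have
\begin{gather*}
[\V,\J_i]=0,\qquad \V\omega_i=\J_i\Omega,\qquad \V T=\frac12\sum_i\J_i\omega_i,\\
\widehat\D\,\Omega=\sum_i\omega_i^2-\frac{2h}{(\lambda-\xi)^2},\qquad[\widehat\D,\V]=\sum_i\omega_i\J_i .
\end{gather*}
\end{lem}
\begin{proof}
Note that $\V v=\p\Sigma=v_1\cdot Q$ and $\J_iv=\p P_i=-v_1\cdot P_i'$. Therefore
\beq\label{VP}
\V P_i=Q\cdot\p P_i=\J_i\Sigma,\qquad\V\sigma_i=\la Q,\p P_i\ra=\p\omega_i .
\eeq
Thus $[\V,\J_i]$ annihilates $v$. It commutes with $\p$, so it vanishes. Both $\V\omega_i$ and $\J_i\Omega$ equal $\la Q\cdot Q,\p P_i\ra$. The formula for $\V T$ is \eqref{id1} with $X=v_1\cdot Q$, since $\J_i\omega_i=\la Q,v_1\cdot P_i'\cdot P_i'\ra$. From $\D v=Re$ and \eqref{id2} we get the formula for $\widehat\D\,\Omega$, and also $\widehat\D\Sigma=\sum\omega_iP_i$.

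The derivation $[\widehat\D,\V]-\sum\omega_i\J_i$ annihilates $\xi$. By \eqref{Dp} and the Jacobi identity, its commutator with $\p$ is $\sum(\p\omega_i-\V\sigma_i)\J_i=0$. So it suffices to check that it annihilates $v$. We have
\[
\widehat\D\V v=\p\Big(\sum_i\omega_iP_i\Big)+\sum_i\sigma_i\J_i\Sigma,\qquad
\V\widehat\D v=\V\Big(\sum_i\sigma_iP_i\Big).
\]
By \eqref{VP} the difference of these expressions is $\sum\omega_i\p P_i=\sum\omega_i\J_iv$, as required.
\end{proof}

\begin{lem}\label{lemward}
The series $W=\exp\big(\Delta F^c+\sum_{q\ge1}\e^{q-1}H_q\big)$ satisfies
\[
\Big(\frac12\sum_i(\e\J_i+\omega_i)^2+T-\D\Big)W=\frac{W'}{\lambda-\xi}+\frac{hW}{(\lambda-\xi)^2}.
\]
\end{lem}
\begin{proof}
Introduce a parameter $t$ and put
\begin{gather*}
W_t=\exp\Big(e^{t\e\V}\Delta F^c+\sum_{k\ge2}\frac{t^k\e^{k-2}}{k!}\V^{k-2}\Omega\Big),\qquad \mathcal N=\p_t-\e\V-t\Omega,\\
\mathcal M_t=\frac12\sum_i(\e\J_i+t\omega_i)^2+T-\widehat\D-\frac{t^2h}{(\lambda-\xi)^2}.
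\end{gather*}
Then $W_1=W$ and $\mathcal NW_t=0$. The first two identities of Lemma~\ref{lemcomm} give $[\mathcal N,\e\J_i+t\omega_i]=\omega_i$. The other three then give
\[
[\mathcal N,\mathcal M_t]=\e\Big(\sum_i\omega_i\J_i-[\widehat\D,\V]\Big)+\e\Big(\frac12\sum_i\J_i\omega_i-\V T\Big)+t\Big(\sum_i\omega_i^2-\widehat\D\,\Omega-\frac{2h}{(\lambda-\xi)^2}\Big)=0 .
\]
So $G=\mathcal M_tW_t$ satisfies $\p_tG=t\Omega G+\e\V G$, and $G|_{t=0}=0$ by \eqref{closedloop}. Solving order by order in $\e$ we obtain $G=0$. The case $t=1$ is the assertion.
\end{proof}

We next construct the phase of an integral over $\xi$. Put $y=\xi-u$ and consider power series in $y$ whose coefficients are jet functions. A derivation of jet functions acts on such series by the rule that it annihilates $\xi$. A function of $\xi$ and the $v_k$ is identified with its Taylor series at $\xi=u$. By \eqref{Phik}, the series $\Phi=\sum_{k\ge2}\Phi_ky^k/k!$ satisfies $\p\Phi=z-r$.

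\begin{lem}\label{lemPhi}
We have $\D u=B$ and
\[
\J_i\Phi=\omega_i-\pi_i,\qquad\K\Phi=\frac1{(\lambda-\xi)^2}-B^2,\qquad\D\Phi=-\frac{\Phi'}{\lambda-\xi}.
\]
\end{lem}
\begin{proof}
Pairing the first identity of \eqref{id2} with $e$ gives
\beq\label{Dz}
\sum_i\sigma_i\omega_i=\D z+\frac{z'}{\lambda-\xi}.
\eeq
At $\xi=u$ the left side is $\D r$. Since $r=z(u;v)$, it follows that $\D u=B$.

A series in $y$ without constant term that is annihilated by $\p$ is zero, because $\p y=-u_1\ne0$. In each of the three remaining identities both sides vanish at $y=0$. So it is enough to compare their images under $\p$. Using \eqref{id1}, \eqref{Dp} and \eqref{Dz}, we find in turn
\begin{gather*}
\p\J_i\Phi=\J_i(z-r)=\p(\omega_i-\pi_i),\qquad\p\K\Phi=-\K r=-\p B^2,\\
\p\D\Phi=\D(z-r)-\sum_i\sigma_i(\omega_i-\pi_i)=-\frac{z'}{\lambda-\xi}=-\p\Big(\frac{\Phi'}{\lambda-\xi}\Big).\qedhere
\end{gather*}
\end{proof}

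For a Laurent series $G$ in $\e$ whose coefficients are power series in $y$, define the formal Gaussian integral
\[
\int e^{\Phi/\e}G\,d\xi:=(-\Phi_2)^{-1/2}\;\mathbb E\Big[G\exp\Big(\frac1\e\sum_{k\ge3}\frac{\Phi_ky^k}{k!}\Big)\Big],
\]
where $\mathbb E[y^{2j}]=(2j-1)!!\,(-\e/\Phi_2)^j$ and $\mathbb E[y^{2j+1}]=0$. As usual, the integral of a total $\xi$-derivative vanishes, and parameters may be differentiated under the integral sign at fixed $y$. Differentiation at fixed $\xi$ differs from this by a multiple of $\p_\xi$. Hence $\J_i$, $\K$ and $\D$ commute with the integral.

We also record some properties of a graph $\Gamma\in\mathcal G_p$, $p\ge2$, with $n_\circ$ white and $n_\bullet$ black vertices. Euler's formula and a count of half-edges give
\beq\label{euler}
|\Gamma|-n_\circ=p-1-\sum_\bullet(q-1),\qquad\sum_\circ(k-2)+\sum_\bullet(l+2q-2)=2p-2 .
\eeq
Thus $n_\circ\le2p-2$ and $|\Gamma|\le3p-3$. Also $\sum_\bullet q\le p$. Let $\Gamma_\bullet$ be the graph with no edges and one black vertex, labelled $p$. A tree with an edge has two leaves, and leaves are black. So $\Gamma_\bullet$ is the only graph in which the label $p$ occurs. By the first equation in \eqref{euler}, every other graph has $|\Gamma|>n_\circ$: indeed $\sum_\bullet(q-1)\ge p-1$ forces $n_\bullet=1$ and $q=p$.

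\begin{proof}[Proof of Theorem~\ref{thmB}]
\emph{Existence.} By Lemmas~\ref{lemward} and \ref{lemPhi}, and since $\K W=0$,
\begin{align*}
&\Big(\frac12\sum_i(\e\J_i+\pi_i)^2+T+(1-h)(\e\K+B^2)-\D\Big)\big(e^{\Phi/\e}W\big)\\
&\qquad=e^{\Phi/\e}\Big(\frac{W'}{\lambda-\xi}+\frac{W}{(\lambda-\xi)^2}+\frac{\Phi'W}{\e(\lambda-\xi)}\Big)=\p_\xi\Big(\frac{e^{\Phi/\e}W}{\lambda-\xi}\Big).
\end{align*}
Hence $e^{\Delta F}:=\int e^{\Phi/\e}W\,d\xi$ solves \eqref{loop}. By Wick's theorem its logarithm is $\Delta F^c+\frac12\log(\kappa u_1)$ plus the sum over connected graphs. By \eqref{euler}, the graphs of order $\e^{p-1}$ are those in $\mathcal G_p$. This gives the formula for $F_1^o$ and \eqref{graphs}.

\emph{Uniqueness.} Suppose that two solutions agree up to constants below some order in $\e$. Their difference $G$ in that order satisfies $\D G=0$. By \eqref{Phik}, we may use $u,\Phi_2,\Phi_3,\dots$ and the $v_k$ as coordinates. By \eqref{period} and \eqref{complete}, each $\D v_k$ is rational in $\lambda$, with poles only at the eigenvalues of $\U$. It is therefore regular at $\lambda=u$. Lemma~\ref{lemPhi} gives $\D u=B$ and
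\beq\label{DPhik}
\sum_{k\ge2}\frac{\D\Phi_k}{k!}y^k=-\Phi'\sum_{j\ge1}B^{j+1}y^j .
\eeq
So $\D\Phi_k$ is a polynomial in $B$ with leading term $-k!\,\Phi_2B^k$. The highest pole of $\D G$ at $\lambda=u$ now shows that $G$ depends neither on any $\Phi_k$ nor on $u$. Thus $G$ is a function of the $v_k$ with $\D G=0$, and is constant.

\emph{Jet order.} The function $\Phi_k$ has order $k-1$, and $H_q$ has order at most $2q-1$. By \eqref{euler} we have $k\le2p$, with equality only for the graph with one white vertex and $p$ loops. Since $\p\Phi_{2p}/\p u_{2p-1}=\kappa^{-1}u_1^{-2p}$, we obtain
\beq\label{topjet}
\frac{\p F^o_p}{\p u_{2p-1}}=\frac{\kappa^{p-1}}{2^pp!\,u_1^p}\neq0 .
\eeq

\emph{The pole at $u_1=0$.} By induction, $\Phi_k$ has leading term $(-1)^{k-1}(2k-5)!!\,\kappa^{-1}u_2^{k-2}u_1^{3-2k}$. So the contribution of $\Gamma$ has a pole of order at most
\[
\sum_\circ(2k-3)-|\Gamma|=3p-3-\sum_\bullet(3q-3+2l).
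\]
This is less than $3p-3$ if $\Gamma$ has a black vertex. To find the leading term we may therefore put $W=1$ and replace each $\Phi_k$ by its leading term. The phase then becomes
\[
-\kappa^{-1}\Big(\frac{u_1\theta^2}2+\frac{u_2\theta^3}3\Big),\qquad\text{where}\quad y=u_1\theta+\frac{u_2\theta^2}2,
\]
since the second $y$-derivative of this function is $-\kappa^{-1}(u_1^2+2u_2y)^{-1/2}$. We change the integration variable to $\theta$. The normalized integral is the mean of $(1+u_2\theta/u_1)\,e^{-u_2\theta^3/(3\kappa\e)}$ for a Gaussian variable $\theta$ of variance $\e\kappa/u_1$. With $\zeta=\e\kappa u_2^2/u_1^3$, this mean equals
\[
1+\sum_{k\ge1}\Big(\frac{(6k-1)!!}{3^{2k}(2k)!}-\frac{(6k-3)!!}{3^{2k-1}(2k-1)!}\Big)\zeta^k=1-\sum_{k\ge1}\frac{(6k-3)!!}{9^k(2k)!}\zeta^k .
\]
This proves \eqref{gamma}, and shows that $\gamma_p<0$ for all $p\geq2$.
\end{proof}

\begin{rmk}
The constant $1-h$ in \eqref{loop} is dictated by genus one. Replace it by $c$. By Lemma~\ref{lemcomm} and \eqref{DPhik}, the equation at order $\e^0$ is then solved by $F^o_1=\frac12\Omega(u;v)+\frac{c+h}2\log(\kappa u_1)$. The open topological recursion relations in genus one require the coefficient $\frac12$ in front of $\log u_1$ \cite{BrB}.
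\end{rmk}

\section{Jet-variable representation}\label{sec3}

From now on we work in the setting of Example~\ref{empKdV}. By \cite[Theorem~1.2]{YZ}, the topological free energies solve \eqref{loop}. So they agree with the functions of Theorem~\ref{thmB} up to constants. For $p\ge2$ the constants vanish, because both functions are homogeneous of degree $p-1$. For \eqref{graphs} this follows from \eqref{euler}, $\deg\Phi_k=-1$ and $\deg H_q=q-1$.

To locate the pole at $v_1=0$ exactly, we need a positivity property of the closed free energies. Put $f_g=-\p F^c_g$ and $\bar v_k=-v_k$ for $k\ge2$. By the known form of $F^c_g$ \cite{DY,DZ,EYY}, the function $f_g$ is a rational linear combination of monomials
\beq\label{monomial}
v_1^{-a}\bar v_{k_1}\cdots\bar v_{k_\ell},\qquad k_i\ge2,
\eeq
with $\sum(k_i-1)=3g-2$ and $a=g-1+\ell$. Thus $1\le a\le4g-3$, and $a=4g-3$ occurs only for $\bar v_2^{3g-2}v_1^{3-4g}$.

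\begin{lem}\label{lempos}
For $g\ge1$, all coefficients of $f_g$ in the monomials \eqref{monomial} are nonnegative. The coefficient $c_g$ of $\bar v_2^{3g-2}v_1^{3-4g}$ is positive.
\end{lem}
\begin{proof}
Write $\phi\succeq0$ if $\phi$ is a nonnegative combination of monomials \eqref{monomial} with $a\ge0$. This property is preserved by products and by $\p$. If $\phi\succeq0$ and all its monomials have $a\ge1$, then also $v_1\p\phi-\bar v_2\phi\succeq0$.

Let $\E=\p_{t_1}-v\p$, where $\p_{t_1}v_k=\p^k(vv_1)$. Then $\E\p=\p\E+v_1\p$ and
\[
\E v_1=v_1^2,\qquad\E\bar v_k=(k+1)v_1\bar v_k-\sum_{j=2}^{k-1}\binom kj\bar v_j\bar v_{k+1-j}.
\]
Let $\mathfrak m$ be a monomial \eqref{monomial} with $a\geq1$ and of positive degree $\sum k_i-a$. Then $\E\mathfrak m$ is a positive multiple of $v_1\mathfrak m$, minus a nonnegative combination of monomials with $\ell+1$ factors $\bar v_k$. Induction on $\ell$ gives the following statement for any linear combination $\phi$ of such monomials.
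\begin{itemize}
\item[$(*)$] If $\E\phi\succeq0$, then $\phi\succeq0$. Moreover, $\mathfrak m$ occurs in $\phi$ whenever $v_1\mathfrak m$ occurs in $\E\phi$.
\end{itemize}

Put $f=\sum_{g\ge1}\e^{2g}f_g$, so that $w=v-\p f$. By the Witten--Kontsevich theorem, $\p_x\p_{t_1}\sum_g\e^{2g}\F^c_g=\frac12w^2+\frac{\e^2}{12}w_{xx}$. In the jet variables this reads
\[
12\,\E f=\e^2\bar v_2+\e^2\p^3f-6(\p f)^2 .
\]
To absorb the negative term, introduce $Z=\e^2\p f-3f^2=\sum_{g\ge1}\e^{2g+2}Z_g$. We have $\E Z=\e^2(v_1\p f+\p\E f)-6f\E f$. Substitution gives
\begin{align}
12\,\E f&=\e^2\bar v_2+\p^2Z+6f\p^2f,\label{Ef}\\
12\,\E Z&=\e^4\bar v_3+\e^2\p^3Z+6\e^2\,\p f\,\p^2f+36f(\p f)^2+6\e^2(2v_1\p f-\bar v_2f).\label{EZ}
\end{align}
Statement $(*)$ applies to $f_g$ and $Z_g$. Assume that $f_j,Z_j\succeq0$ for $j<g$. The coefficient of $\e^{2g}$ in \eqref{Ef} gives $f_g\succeq0$. The coefficient of $\e^{2g+2}$ in \eqref{EZ} then gives $Z_g\succeq0$.

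Finally, $c_1=\frac1{24}$. If $c_{g-1}>0$, then $\bar v_2^{3g-2}v_1^{4-4g}$ occurs in $f_1\p^2f_{g-1}$, and hence in $\E f_g$ by \eqref{Ef}. So $c_g>0$ by $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{YZbound}, the only poles of $F^o_p$ are $v_1=0$ and $u_1=0$. By \eqref{graphs}, its coefficients are rational. Theorem~\ref{thmB} gives the exact order of the pole at $u_1=0$.

Consider the pole at $v_1=0$. Since $\V v=-v_1/z$, we can write $\V=-z^{-1}\p+\V_1$. Here the derivation $\V_1$ preserves polynomials in $z^{-1},v_1,v_2,\dots$, and $\V_1v_1=-v_1^2/z^3$. So $\V_1$ does not raise the order of a pole at $v_1=0$. By Lemma~\ref{lempos}, $\V F^c_g$ has leading term $c_gz^{-1}\bar v_2^{3g-2}v_1^{3-4g}$. Each further application of $\V$ raises the order by exactly one. Thus $\V^kF^c_g$ has a pole of order exactly $4g-4+k$ for $k\ge1$.

In \eqref{Hq} the highest pole therefore comes from $g=\lfloor q/2\rfloor$ alone. So $H_q$ has a pole of order exactly $q-3+2\lfloor q/2\rfloor=a_q$ for $q\ge2$. We put $a_1=0$, as $H_1$ has no pole. The functions $\Phi_k$ are regular at generic points of $v_1=0$. We have $a_q+a_{q'}<a_{q+q'}$ for all $q,q'\ge1$. Hence every graph other than $\Gamma_\bullet$ contributes a pole of order at most $\sum_\bullet a_q<a_p$. The graph $\Gamma_\bullet$ contributes $H_p|_{z=r}$, so the order is exactly $a_p$.

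It remains to find the degree in $r$. For a rational function of $r$ and $v_k,r_k$, $k\geq1$, let $\deg_r$ be its order of growth as $r\to\infty$. The derivation $\p$ does not increase $\deg_r$. We have $\deg_ru_1=1$ and $\deg_r\p_\xi^kz|_{\xi=u}=1-2k$, so \eqref{Phik} gives $\deg_r\Phi_k\le-k$. For $q\ge2$, the function $H_q$ is a polynomial in $1/z$, and $H_1$ occurs in \eqref{graphs} only with $l\ge1$. Hence a black vertex has $\deg_r\le-2l$, and a graph has
\[
\deg_r\le2|\Gamma|-\sum_\circ k-2\sum_\bullet l=-\sum_\bullet l\le0 .
\]
Thus $\deg_rN_p\le3p-3$. By \eqref{topjet} we have $\p F^o_p/\p r_{2p-1}=r^p/(2^pp!\,u_1^p)$, which has $\deg_r=0$. So $N_p$ depends on $r_{2p-1}$, and $\deg_rN_p=3p-3$.
\end{proof}

\section{Applications}\label{sec4}

The variables of Itzykson--Zuber type \cite{IZ} used in \cite{YZ} are determined by
\[
I_1=1-\frac1{v_1},\quad I_{k+1}=\frac{\p I_k}{v_1}\quad(k\ge1),\qquad J_0=r,\quad J_{k+1}=\frac{\p J_k-r_1I_{k+1}}{u_1}\quad(k\ge0).
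\]
We rescale them as
\[
\hat I_k=\frac{J_0^{2k-2}I_k}{1-I_1}\quad(k\ge2),\qquad\hat J_k=\frac{J_0^{2k-1}J_k}{1-I_1}\quad(k\ge1),
\]
and give $\hat I_k$ and $\hat J_k$ the weight $k-1$. Put $b_1=0$ and $b_q=\lfloor3q/2\rfloor-2$ for $q\ge2$.

\begin{lem}\label{lemIZ}
{\rm(i)} For $k\ge2$ we have $\Phi_k=(1-I_1)r^{3-2k}\hat\Phi_k$, where $\hat\Phi_2=\hat J_1-1$. For $k\geq 3$, $\hat\Phi_k$ is the sum of $\hat J_{k-1}$ and an affine function of $\hat I_2,\dots,\hat I_{k-1}$.

{\rm(ii)} For $(q,l)\neq(1,0)$ we have $\p_\xi^lH_q|_{\xi=u}=(1-I_1)^{1-q}r^{3-3q-2l}\hat H_{q,l}$, where $\hat H_{q,l}$ is a polynomial in the $\hat I_k$ of weight at most $b_q$. For $q\ge2$ the monomial $\hat I_2^{b_q}$ occurs in $\hat H_{q,0}$.
\end{lem}
\begin{proof}
(i) Put $\nu_j=\p_\xi^{j+1}z|_{\xi=u}=(-1)^j(2j-1)!!\,r^{-2j-1}$. It suffices to show that
\[
\Phi_{k+1}=J_k+\sum_{j=0}^{k-1}\nu_j\,(I_{k-j}-\delta_{k-j,1}),\qquad k\ge1.
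\]
Denote the right side by $\Psi_{k+1}$. Since $J_1=r_1/(v_1u_1)$, we have $\Psi_2=-1/(ru_1)$. Using $r_1=(u_1-v_1)\nu_0$ and $\p\nu_j=(u_1-v_1)\nu_{j+1}$, we find
\[
\p\Psi_{k+1}=u_1\Psi_{k+2}-v_1\nu_k(I_1-1)=u_1\Psi_{k+2}+\nu_k .
\]
This is the recursion \eqref{Phik}.

(ii) The case $q=1$ is clear. Induction on $k$ gives
\beq\label{VI}
\V z=\frac{v_1}{z^2},\qquad\V v_1=-\frac{v_1^3I_2}z-\frac{v_1^2}{z^3},\qquad\V I_k=-\frac{v_1I_{k+1}}z-\frac{(2k-1)!!}{z^{2k+1}}.
\eeq
Say that a monomial $z^{-b}v_1^{j+m}I_{k_1}\cdots I_{k_m}$, $k_i\ge2$, has level $j$ if $b+2\sum(k_i-1)=3j$. By \eqref{VI}, $\V$ raises the level by one and raises $b$ by at least one. The functions $\V\Omega=-v_1z^{-3}$ and $\V F^c_1$ have level one. For $g\ge2$, the Itzykson--Zuber formula \cite{EYY,IZ}
\[
F^c_g=\sum_{m\geq1}\frac{v_1^{2g-2+m}}{m!}\sum_{k_1,\dots,k_m\ge2}\la\tau_{k_1}\cdots\tau_{k_m}\ra^c_g\,I_{k_1}\cdots I_{k_m}
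\]
shows that $F^c_g$ has level $2g-2$. So for $q\geq2$, $H_q$ consists of monomials of level $q-1$ with $b\ge1$. These satisfy $\sum(k_i-1)\le b_q$. Since $\p_\xi=z^{-1}\p_z$, the first assertion follows.

Let $g=\lfloor q/2\rfloor$ and $k=q+1-2g\in\{1,2\}$. The monomial of level $q-1$ with $I$-part $I_2^{b_q}$ has $b=k$. All terms of \eqref{Hq} other than $\V^kF^c_g/k!$ have $b\ge3$. In $\V^kF^c_g$ this monomial arises only by applying $v_1\mapsto-v_1^3I_2/z$ repeatedly to the term $v_1^{5g-5}I_2^{3g-3}$, or to $\frac1{24}\log v_1$ if $g=1$. Its coefficient is nonzero, because $\la\tau_2^{3g-3}\ra^c_g>0$ for $g\geq 2$.
\end{proof}

\begin{prp}\label{prpIZ}
For $p\ge2$ we have
\[
F^o_p=\frac{L_p(\hat I_2,\dots,\hat I_{2p-1},\hat J_1,\dots,\hat J_{2p-1})}{J_0^{3p-3}(1-I_1)^{p-1}(1-\hat J_1)^{3p-3}},
\]
where $L_p$ is a polynomial. Its total degree is exactly $\lfloor9p/2\rfloor-5$, its degree in the variables $\hat J_k$ is exactly $3p-3$, and its highest weight is exactly $2p-2$.
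\end{prp}

This contains the form conjectured in \cite[Section~4]{YZ}, where the total degree is bounded by $6p-6$.

\begin{proof}
Substitute Lemma~\ref{lemIZ} into \eqref{graphs}, using $\kappa u_1=-1/\Phi_2$. By \eqref{euler}, every graph carries the factor $r^{3-3p}(1-I_1)^{1-p}$. Hence
\[
L_p=\sum_{\Gamma\in\mathcal G_p}\frac{(1-\hat J_1)^{3p-3-|\Gamma|}}{|{\rm Aut}\,\Gamma|}\prod_\circ\hat\Phi_k\prod_\bullet\hat H_{q,l},
\]
which is a polynomial since $|\Gamma|\le3p-3$.

The term of $\Gamma$ has degree at most $3p-3-(|\Gamma|-n_\circ)$ in the $\hat J_k$. Its degree exceeds this bound by at most $\sum_\bullet b_q$ when the $\hat I_k$ are counted as well. We have $\sum_\bullet b_q\le b_p$, because $b_q+b_{q'}\le b_{q+q'}$. So the two degrees are at most $3p-3$ and $3p-3+b_p=\lfloor9p/2\rfloor-5$. Both inequalities are strict unless $\Gamma=\Gamma_\bullet$. The term of $\Gamma_\bullet$ contains $\hat I_2^{b_p}\hat J_1^{3p-3}$, so both bounds are attained.

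The weight of the term of $\Gamma$ is at most $\sum_\circ(k-2)+\sum_\bullet b_q$. This is at most $2p-2$, by \eqref{euler} and $b_q\le2q-2$. The variable $\hat J_{2p-1}$ has weight $2p-2$. It occurs only in the term of the graph with one white vertex and $p$ loops, where it has the coefficient $(1-\hat J_1)^{2p-3}/(2^pp!)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Let $F^{o,*}_p$ be the restriction of $F^o_p$ to $I_1=0$, $J_0=1$. It is shown in \cite[Section~4]{YZ} that, for $k_i\ge2$ and $\ell_j\ge1$,
\[
\frac{\p^{m+n}F^{o,*}_p}{\p I_{k_1}\cdots\p I_{k_m}\p J_{\ell_1}\cdots\p J_{\ell_n}}\bigg|_{I_{\ge2}=J_{\ge1}=0}=\Lambda_{k_1,\dots,k_m;\ell_1,\dots,\ell_n}(\F^o_p)\Big|_{s_0=1,\ t_{\ge0}=s_{\ge1}=0}.
\]
On this locus $\hat I_k=I_k$, $\hat J_k=J_k$ and $L_p=(1-J_1)^{3p-3}F^{o,*}_p$. By the Leibniz rule, the left side of \eqref{relation} is a positive multiple of the coefficient of $I_{k_1}\cdots I_{k_m}J_1^dJ_{\ell_1}\cdots J_{\ell_n}$ in $L_p$. Conditions (a)--(c) and their optimality are therefore the three statements of Proposition~\ref{prpIZ}.
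\end{proof}

\begin{emp}
For $p=2$ and $I_1=0$, $J_0=1$, we have $\Phi_3=J_2+I_2+1$ and $\Phi_4=J_3+I_3-I_2-3$. Example~\ref{empKdV} gives
\[
F^{o,*}_2=-\frac{I_2+5}{24}+\frac5{8(1-J_1)}+\frac{J_3+I_3-2J_2-3I_2-5}{8(1-J_1)^2}+\frac{5(J_2+I_2+1)^2}{24(1-J_1)^3},
\]
in agreement with \cite[Section~4]{YZ}. It was observed there that some genus two relations already hold for $d\ge4$. Condition (b) extends this to all genera and all insertions: $d\ge3p-2$ is always enough.
\end{emp}

\section{Conclusions}

For the Burgers--KdV hierarchy, Theorem~\ref{thmA}, Proposition~\ref{prpIZ} and Corollary~\ref{corC} settle the conjectures of \cite{YZ} with optimal constants. Theorem~\ref{thmB} solves the open loop equation for every semisimple Frobenius manifold.

Two questions for $N\ge2$ are not treated here. First, we have taken \eqref{loop} as the definition of the open loop equation, and have not compared its solution with the descendant potentials of \cite{ABB,BL}. Second, formula \eqref{graphs} is valid where $\kappa\neq0$. For the Burgers--KdV hierarchy its poles at $\kappa=r=0$ cancel by \eqref{YZbound}, and it would be useful to know for which open extensions the same cancellation occurs.

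\end{document}
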